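\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\SM}{{\rm SM}}

\begin{document}

\begin{center}
{\LARGE\bf Exact decoupling of the anomalous\\[2mm] $Wtb$ coupling at the LHC}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
The angular distribution of the lepton from top quark decay is known to be
independent of the anomalous $Wtb$ coupling if only terms linear in the form
factors are kept, no cuts are applied and the top quark is on shell. We show,
with the decay treated at leading order, that each of these restrictions can be
lifted by weighting the events. With the weight
$(m_{lb}^2+m_W^2-m_b^2)(5\cos^2\theta^*-1)$, which requires no neutrino momentum,
the normalized lepton angular distributions in the laboratory frame equal those
of the standard decay for arbitrary complex form factors and any production
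mechanism. All functions of $m_{lb}$ with this property are found. For $m_b=0$,
explicit weights built from visible momenta give exact decoupling inside
arbitrary acceptance cuts. For the $t\bar t$ production diagrams with off shell
top quarks, a weighted theorem holds to all orders in the tensor form factors.

\section{Introduction}

The spin of a top quark can be observed only through its decay products. A spin
measurement therefore tests the production mechanism and the $Wtb$ vertex
together, and a deviation from the standard model (SM) could come from either.
The usual way of separating them is the decoupling theorem of Grz\c{a}dkowski and
Hioki \cite{GH} and Rindani \cite{Rindani}, according to which the anomalous $Wtb$
form factors drop out of the angular distribution of the charged lepton. The
theorem holds for any production process, for a massive $b$-quark and for an off
shell $W$-boson \cite{GRS}, and it has a short proof based on angular momentum
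conservation \cite{GPRS}.

It has three restrictions. First, it holds only to first order in the anomalous
form factors. The quadratic terms change the spin analysing power of the lepton
\cite{quad,Hioki}, and this dependence remains in the recent formulation of
$t\bar t$ spin tomography with a general vertex \cite{LMMV}. Second, the decay
has to be integrated inclusively. A cut on the lepton transverse momentum is
enough to bring back a linear term \cite{HO}. Third, the top quark is treated in
the narrow width approximation (NWA).

Ko\l odziej \cite{KK} studied numerically what happens without these
restrictions in the reaction
\begin{equation}
\label{reac}
pp\;\to\; b u\bar d\;\bar b\mu^-\bar\nu_\mu .
\end{equation}
With all leading order diagrams, typical LHC cuts and tensor form factors equal
to 0.2, the muon distributions changed by up to several per cent, and the
diagrams without a resonant $t\bar t$ pair contributed very little. This
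suggested that decoupling survives approximately.

Two kinds of exact result come closest to ours. Aguilar-Saavedra and
Herrero-Hahn \cite{AH} found an asymmetry which, for any vertex, is proportional
to the top quark polarization times a sum of $W$-boson helicity fractions. The
polarization can also be extracted from the fully differential decay
distribution \cite{ABEM}. Both methods use the reconstructed top quark rest frame,
the full decay phase space and the NWA. Hioki \cite{Hioki} observed that the
lepton remains a perfect spin analyser for any vertex at the two end points of
its energy spectrum. These points, however, form a set of measure zero.

In the present work we use the polynomial structure of the decay distribution to
transfer the end point property to finite event samples. This leads to three
exact theorems, which remove the three restrictions in turn. The first two need
only visible momenta. The third is a parton level statement, and for the form
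factors considered in \cite{KK} it removes all three restrictions at once in the
$t\bar t$ production diagrams of (\ref{reac}).

\section{An anomalous $Wtb$ coupling in top quark decay}

Consider the decay $t(p)\to b\,l^+\nu$. We denote the final momenta by the
particle names and put $q=l+\nu$. The leptons are massless and couple to the
$W$-boson as in the SM. In a hadronic decay, $\bar d$ and $u$ take the places of
$l^+$ and $\nu$. Up to a constant, the vertex is \cite{KLY}
\begin{equation}
\label{vertex}
\gamma^\mu(f_1^LP_L+f_1^RP_R)-i\sigma^{\mu\alpha}q_\alpha(h_LP_L+h_RP_R),
\qquad h_{L,R}=f_2^{L,R}/m_W .
\end{equation}
The form factors are arbitrary complex constants. In the SM, $f_1^L=1$ and the
others vanish. The formulae for $\bar t$ follow by CP conjugation. They contain
four further form factors, which need not be related to those of
(\ref{vertex}).

For the moment $p^2$ and $q^2$ are arbitrary. Define
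\begin{gather}
s=2l\cdot b,\qquad r=2\nu\cdot b,\qquad x=2p\cdot l=s+q^2,\qquad
\Delta=s+r=p^2-q^2-m_b^2,\nonumber\\
Q=sr-m_b^2q^2=(s-s_-)(s_+-s),\qquad z=\cos\theta^*=\frac{2s-\Delta}{s_+-s_-}.
\label{inv}
\end{gather}
The physical range is $s_-\le s\le s_+$, and $\theta^*$ is the angle between the
lepton and the reversed $b$-quark momentum in the rest frame of $q$.

At fixed $p$, the phase space element is proportional to
$dq^2\,ds\,d\Omega\,d\phi$. Here $\Omega$ is the lepton direction in the rest
frame of $p$, and $\phi$ is the azimuth of the $b$-quark about that direction. We
describe $\Omega$ by the rescaled lepton momentum
\begin{equation}
\label{n}
n=l/x,\qquad n^2=0,\qquad 2p\cdot n=1 .
\end{equation}
At fixed $p$ this vector depends on $\Omega$ alone, and in every frame it points
along the lepton. In the NWA for $t$ and $W$ we have
$x=m_{lb}^2+m_W^2-m_b^2$, so that $s$, $x$, $z$ and $n$ are all determined by the
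visible momenta $l$ and $b$. We assume that each $b$-jet is assigned to the
correct decay.

We use massless spinors with $\slashed k=|k\rangle[k|+|k]\langle k|$,
$\langle k|P_R=\langle k|$, $[k|P_L=[k|$ and $\langle\nu l\rangle[l\nu]=q^2$. The
lepton current $J^\mu=\langle\nu|\gamma^\mu|l]$ satisfies $q\cdot J=0$ and
$\slashed J=2(|l]\langle\nu|+|\nu\rangle[l|)$. The decay is therefore described
by the row spinor
\begin{equation}
\label{V0}
V=\tfrac12\bar u_b\slashed J\left[f_1^LP_L+f_1^RP_R+\slashed q(h_LP_L+h_RP_R)\right]
=a\,[l|+c\,\frac{\langle\nu|}{\langle\nu l\rangle},
\end{equation}
where
\[
a=f_1^L\beta_1+h_L\beta_2,\quad c=q^2h_R\beta_1+f_1^R\beta_2,\quad
\beta_1=\bar u_b|\nu\rangle,\quad \beta_2=\bar u_b|l]\langle\nu l\rangle .
\]
The sums over the $b$-quark spin are $\sum|\beta_1|^2=r$,
$\sum|\beta_2|^2=q^2s$ and $\sum\beta_1^*\beta_2=-m_bq^2$. They give
\begin{align}
A&=\textstyle\sum|a|^2=|f_1^L|^2r+q^2|h_L|^2s-2m_bq^2\re(f_1^{L*}h_L),\nonumber\\
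B&=\textstyle\sum a^*c=q^2\left[f_1^{L*}h_R\,r+h_L^*f_1^R\,s
 -m_b\left(f_1^{L*}f_1^R+q^2h_L^*h_R\right)\right],\label{ABC}\\
C&=\textstyle\sum|c|^2=q^2\left[q^2|h_R|^2r+|f_1^R|^2s-2m_bq^2\re(h_R^*f_1^R)\right].
\nonumber
\end{align}
At fixed $p^2$ and $q^2$, all three are polynomials of degree at most one in $s$.

Next we use the identity
$x\langle\nu|=\langle\nu l\rangle[l|\slashed p+[l|\slashed p|\nu\rangle\langle l|$,
which is verified by contracting it with $|l\rangle$ and $|\nu\rangle$. It turns
(\ref{V0}) into
\begin{equation}
\label{V}
V=\sqrt x\left\{a\,[n|+\frac cx\Big([n|\slashed p+\zeta\langle n|\Big)\right\},
\qquad
\zeta=\frac{[l|\slashed p|\nu\rangle}{\langle\nu l\rangle}
=\frac{[l|\slashed p\slashed b|l]}{q^2}.
\end{equation}
Since $[l|\slashed p|\nu\rangle=[l|\slashed b|\nu\rangle$, the first expression for
$\zeta$ gives $|\zeta|^2=Q/q^2$. The second is linear in the part of $b$
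orthogonal to $p$ and $l$. Hence $\zeta=|\zeta|e^{i\phi}$ for a suitable origin
and orientation of $\phi$. This is the azimuthal phase on which the argument of
\cite{GPRS} rests.

Now let the top quark and the $W$-boson be on shell. Then $V$ acts on a spinor
with $\slashed pu=m_tu$. The relations
\[
[n|(\slashed p+m_t)|n\rangle=\langle n|(\slashed p+m_t)|n]=1,\qquad
[n|(\slashed p+m_t)|n]=0
\]
show that $[n|u$ and $\langle n|u$ are components of the spin state in an
orthonormal basis. They correspond to spin along ($+$) and opposite to ($-$) the
lepton. Let $R_{ij}$ be the production density matrix in this basis. It depends
on $n$ and on the production variables, which include $p$, but not on $s$ or
$\phi$. Squaring (\ref{V}) gives
\begin{gather}
|{\cal M}|^2=D_+R_{++}+D_-R_{--}
+2\re\left[\left(B+\frac{m_tC}{x}\right)\zeta R_{-+}\right],\label{M2}\\
D_+=xA+2m_t\re B+\frac{m_t^2C}{x},\qquad D_-=\frac{QC}{q^2x}.\label{Dpm}
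\end{gather}
The diagonal terms are known. The functions $2D_\pm/m_t^4$ agree term by term
with $f_\pm$ in the appendix of \cite{Hioki}.

The cross section, divided by the branching fraction, is
\begin{equation}
\label{sigma}
d\sigma=d\Pi\;\frac{2|{\cal M}|^2}{\cal N}\,ds\,\frac{d\Omega}{4\pi}\frac{d\phi}{2\pi},
\qquad {\cal N}=\int(D_++D_-)\,ds,
\end{equation}
where $d\Pi$ is the measure of the production variables. Because
$Q+p^2q^2=x(r+q^2)$, the sum $D_++D_-$ is a quadratic polynomial in $z$. Its
coefficients define the usual helicity fractions,
\begin{equation}
\label{F}
\frac{D_++D_-}{\cal N}\,\frac{ds}{dz}={\cal F}(z)
=\tfrac38(1-z)^2F_L+\tfrac34(1-z^2)F_0+\tfrac38(1+z)^2F_R .
\end{equation}

For a $t\bar t$ pair, $R$ carries a pair of indices for each quark, and
(\ref{M2}) and (\ref{sigma}) apply to each of them. Nothing is assumed about $R$.
It may include QCD radiation and new physics in the production. By $d\sigma_\SM$
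we mean the cross section with the same production and the SM decay.

\section{Results}

We begin with the terms of higher order in the form factors. Let $O$ be any
bounded function of $n$ and of the production variables. Examples are bins in the
lepton rapidity, in its azimuth, or in the rescaled transverse momentum
$n_T=p_{Tl}/x$.

\medskip\noindent{\bf Theorem 1.} {\it In the NWA for $t$ and $W$, with any
$m_b$, the following properties of a bounded weight $w(z)$ are equivalent.

(i) For every vertex (\ref{vertex}) there is a number $N$ such that, for every
production process and every $O$,
\begin{equation}
\label{dec}
\int w\,O\,d\sigma=N\int O\,d\sigma_\SM .
\end{equation}

(ii) The weight satisfies
\begin{equation}
\label{cond}
\int_{-1}^1\frac wx\,(1-z^2)\,dz=\int_{-1}^1\frac wx\,z(1-z^2)\,dz=0 .
\end{equation}
In that case, with $x_\pm=s_\pm+m_W^2$,
\begin{equation}
\label{N}
N=\tfrac32\left(\lambda_-x_-F_L+\lambda_+x_+F_R\right),\qquad
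\lambda_\pm=\int_{-1}^1\frac wx\,\frac{1\pm z}{2}\,dz .
\end{equation}
If both decays of a $t\bar t$ pair are weighted in this way, then (\ref{dec})
holds for functions $O$ of both leptons, with the product of the two factors
$N$.}

\medskip\noindent{\it Proof.} The integration over $\phi$ removes the last term
of (\ref{M2}). Neither $O$ nor $R$ depends on $s$, so
\[
\int wO\,d\sigma=2\int d\Pi\,\frac{d\Omega}{4\pi}\,O\,(d_+R_{++}+d_-R_{--}),
\qquad d_\pm=\frac1{\cal N}\int wD_\pm\,ds .
\]
In the SM, $C=0$. The unweighted SM cross section thus has $d_+=1$ and $d_-=0$.
It follows that (\ref{dec}) holds, with $N=d_+$, whenever $d_-=0$. Conversely, a
fully polarized top quark has $R_{\pm\pm}\propto1\pm\cos\theta$, where $\theta$ is
the angle between its spin and the lepton. These two functions are independent,
so (\ref{dec}) forces $d_-=0$.

By (\ref{Dpm}), $D_-$ is proportional to $(1-z^2)C/x$, with $C$ linear in $z$.
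Taking only $h_R$ or only $f_1^R$ different from zero gives $C\propto r$ and
$C\propto s$, which span all linear polynomials. Hence $d_-=0$ for every vertex
if and only if (\ref{cond}) holds.

In that case $N=d_++d_-=\int(w/x)\,x{\cal F}\,dz$. The cubic $x{\cal F}$ differs
from its linear interpolation at $z=\pm1$ by $1-z^2$ times a linear polynomial.
That difference does not contribute, and (\ref{N}) follows. For a pair, the same
integration is performed on each pair of spin indices. \hfill$\square$

\medskip
Since $\int_{-1}^1(5z^2-1)(1-z^2)\,dz=0$, a simple solution of (\ref{cond}) is
\begin{equation}
\label{w0}
w=\left(m_{lb}^2+m_W^2-m_b^2\right)\left(5\cos^2\theta^*-1\right),
\qquad N=x_-F_L+x_+F_R .
\end{equation}
The factor $N$ is the mean weight of the sample. It is positive unless the
$W$-boson is purely longitudinal, and it cancels in normalized distributions.
With this weight the lepton has spin analysing power exactly one for every such
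vertex. For instance, the weighted distribution of the azimuthal angle between
the two leptons of a $t\bar t$ event equals the ordinary unweighted distribution
for SM decays.

If a single lepton from an unpolarized top quark is observed, then
$R_{++}=R_{--}$ and no weight is needed. This agrees with the explanation given
in \cite{KK} for the small effects found there. The weight matters for polarized
top quarks and for spin correlations.

The weight can also be confined to any interval. For an interval $[v_1,v_2]$ put
$\tau(v)=(2v-v_1-v_2)/(v_2-v_1)$ and, with the Legendre polynomials $P_j$,
\begin{equation}
\label{K}
K_d(v_0,v)=\frac1{v_2-v_1}\sum_{j=0}^d(2j+1)P_j(\tau(v_0))P_j(\tau(v))
\end{equation}
for $v$ in the interval and zero otherwise. By orthogonality,
$\int K_d(v_0,v)g(v)\,dv=g(v_0)$ for every polynomial $g$ of degree at most $d$,
even if $v_0$ lies outside the interval. Thus $w=xK_3(-1,z)$ satisfies
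(\ref{cond}), with $N=\frac32x_-F_L$.

This already takes care of the lepton cuts. Suppose that $x\ge x_1$ on the
interval, and that $O$ vanishes for $n_T\le p_T^{\rm min}/x_1$ and outside the
accepted rapidity range. Then every lepton that contributes to the left hand side
of (\ref{dec}) passes the rapidity cut and has $p_{Tl}=xn_T>p_T^{\rm min}$.

A nonzero weight obeying (\ref{cond}) must change sign, which has a statistical
cost. We evaluate it for $m_b=0$ and SM decays. The variable $s$ is then
distributed independently of $O$, with density proportional to $xr$. Weighting
therefore multiplies the large sample variance of the normalized mean of $O$ by
$\langle w^2\rangle/\langle w\rangle^2$.

In terms of $v=m_W^2/x$, conditions (\ref{cond}) read
$\langle w\,v(1-v)\rangle=\langle w(1-v)^2\rangle=0$. For $\langle w\rangle=1$ they
say that $\langle wv^j\rangle=1$ for $j=0,1,2$. The solution of least norm is the
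one in the span of $1,v,v^2$, that is
\begin{equation}
\label{opt}
w_{\rm opt}=\sum_{j,k=0}^2(G^{-1})_{jk}v^k,\qquad
\langle w_{\rm opt}^2\rangle=\sum_{j,k=0}^2(G^{-1})_{jk},\qquad
G_{jk}=\langle v^{j+k}\rangle .
\end{equation}
The moments are elementary integrals,
$\langle v^k\rangle\propto\epsilon^k\int_\epsilon^1y^{1-k}(1-y)\,dy$ with
$\epsilon=m_W^2/m_t^2$. For $\epsilon=0.217$ the first four are 0.45397, 0.23937,
0.14508 and 0.09851, and $\langle w_{\rm opt}^2\rangle\simeq29$. The statistical
error thus grows by a factor of about 5.4 per weighted lepton, and no weight
satisfying Theorem~1 does better.

\medskip
We turn to general cuts. Those used in \cite{KK} also restrict the jets, the
separations $\Delta R$ and the missing transverse momentum, and they spoil the
integration over $\phi$. All of them are conditions on the visible momenta,
because the missing transverse momentum is minus the sum of the visible ones. We
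now set $m_b=0$ and construct weights that vanish outside any prescribed open set
of visible momenta.

For a leptonic decay, let ${\bf b}_\perp$ be the component of the $b$-quark
momentum perpendicular to the lepton in the laboratory frame. The momenta $l$ and
$b$ are equivalent to the variables
\begin{equation}
\label{vars}
n,\qquad \rho=m_W^2\,\frac{\Delta-s}{s}>0,\qquad {\bf y}=\frac xs\,{\bf b}_\perp .
\end{equation}
With $\nabla$ the gradient in the ${\bf y}$ plane, define at fixed $n$
\begin{equation}
\label{L}
{\cal D}=4\,\partial_\rho\,\rho\,\partial_\rho-\nabla^2,\qquad
{\cal L}=\frac x{s^5}\,{\cal D}^6 .
\end{equation}
Here ${\cal D}$ is the classical Darboux operator, which annihilates mean values
over circles of radius $\sqrt\rho$ \cite{John}.

For a hadronic decay the visible variables are $p$, $z$ and a rotation
$U\in SO(3)$. The rotation specifies the $b$-quark direction and the normal to
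the decay plane in the top quark rest frame. Let ${\bf J}^2$ be the Casimir
operator acting on functions of $U$, and define
\begin{equation}
\label{H}
{\cal H}=\partial_z^2\,(2-{\bf J}^2).
\end{equation}
Exchanging the two light jets reverses $z$ and multiplies $U$ by a fixed
rotation. This commutes with ${\cal H}$, so the light jet flavours need not be
known if the function $\chi$ below is chosen symmetric.

\medskip\noindent{\bf Theorem 2.} {\it Assume the NWA for $t$ and $W$, and
$m_b=0$. Let $\chi$ be a smooth function of the visible variables of a $t\bar t$
event, with compact support in the interior of the acceptance. Let $w$ be the
result of applying ${\cal L}$ to $\chi$ for each leptonic decay and ${\cal H}$ for
each hadronic decay. Then $w$ vanishes outside the acceptance and, for every
vertex and every production process,
\begin{equation}
\label{dec2}
\int w\,d\sigma=N_tN_{\bar t}\int w\,d\sigma_\SM .
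\end{equation}
The factors do not depend on $\chi$. They equal $F_L/F_L^\SM$ for a leptonic
decay and $(1-3F_0)/(1-3F_0^\SM)$ for a hadronic one.}

\medskip\noindent{\it Proof.} Differential operators do not enlarge supports.
The operators of the two decays act on different variables, so it suffices to
treat one decay with everything else fixed.

Take a leptonic decay at fixed $p$ and $n$, and put
${\bf d}={\bf y}-{\bf p}_\perp$. The vector $(x/s)b-p$ is orthogonal to $n$. It is
therefore the sum of ${\bf d}$ and a multiple of $n$, and its square is
$-{\bf d}^2$. Since $2p\cdot b=\Delta$, the same square equals
$m_t^2-x\Delta/s=-\rho$. Thus ${\bf d}^2=\rho$.

Inserting this decomposition of $b$ in (\ref{V}) gives
$\zeta=(s/m_W^2)[n|\slashed p\slashed d|n]$, with $d=(0,{\bf d})$. So $\zeta/s$ is
a real-linear function of ${\bf d}$ of modulus $|{\bf d}|/m_W^2$, and $\phi$ is
the polar angle of ${\bf d}$. We also have
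\begin{equation}
\label{meas}
\frac1s=\frac{\rho+m_W^2}{m_W^2\Delta},\qquad
ds\,\frac{d\phi}{2\pi}=\frac{s^2}{\pi m_W^2\Delta}\,
\delta(\rho-{\bf d}^2)\,d\rho\,d^2y .
\end{equation}

The functions $xD_\pm$ are polynomials in $s$ of degree at most three, and $xD_-$
vanishes at $s=0$. The polynomial $xB+m_tC$ has degree at most two. Since $1/s$
is linear in $\rho$, equation (\ref{M2}) takes the form
\begin{equation}
\label{poly}
\frac x{s^3}|{\cal M}|^2=\frac{m_W^2D_+(0)}{(m_W^2\Delta)^3}\,R_{++}\,\rho^3
+\sum_{j=0}^2\rho^j\left(\alpha_j+{\boldsymbol\gamma}_j\cdot{\bf d}\right),
\end{equation}
where $D_+(0)$ is the value at $s=0$, and $\alpha_j$, ${\boldsymbol\gamma}_j$ do
not depend on $\rho$ or ${\bf y}$. By (\ref{meas}) and integration by parts, we
have to apply ${\cal D}^6$ to the product of (\ref{poly}) and
$\delta(\rho-{\bf d}^2)$.

Put $\eta=\rho-{\bf d}^2$. For any distribution $g(\eta)$,
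\[
\nabla^2g=4{\bf d}^2g''-4g',\qquad {\cal D}g=4(\eta g)'' .
\]
Let $I_0=\delta(\eta)$ and $I_k=\theta(\eta)\eta^{k-1}/(k-1)!$ for $k\ge1$. From
$I_{k+1}'=I_k$ and $\eta I_k=kI_{k+1}$ we obtain
\begin{gather}
{\cal D}I_0=0,\qquad {\cal D}I_k=4k\,I_{k-1},\label{lower}\\
{\bf d}\,I_0=-\tfrac12\nabla I_1,\qquad
\rho\,I_k=(k+1)I_{k+1}+\tfrac14\nabla^2I_{k+2}.\label{raise}
\end{gather}
Both ${\cal D}$ and multiplication by $\rho$ commute with $\nabla$. By
(\ref{raise}), the terms $\rho^jI_0$ and $\rho^j{\bf d}\,I_0$ with $j\le2$ are
combinations of ${\bf y}$-derivatives of $I_0,\dots,I_5$. By (\ref{lower}), all of
these are annihilated by ${\cal D}^6$. The term $\rho^3I_0$ equals
$4^{-3}\nabla^6I_6$ plus terms of the same kind, so that
${\cal D}^6(\rho^3I_0)=4^3\,6!\,\nabla^6I_0$. Consequently
\begin{equation}
\label{res2}
\int ds\,\frac{d\phi}{2\pi}\,|{\cal M}|^2{\cal L}\chi
=\frac{4^3\,6!\,m_W^2}{\pi(m_W^2\Delta)^4}\,D_+(0)\,R_{++}
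\int d\rho\,d^2y\;\delta(\rho-{\bf d}^2)\,\nabla^6\chi .
\end{equation}
The vertex enters the cross section only through $D_+(0)/{\cal N}$, which equals
$3F_L/\Delta$ by (\ref{F}).

For a hadronic decay the phase space element is $dz\,dU$, where $dU$ is the
normalized invariant measure. By rotational invariance, the distribution is
${\cal F}(z)\,{\rm tr}R$ plus a spin dependent part that is linear in the matrix
elements of $U$. The self-adjoint operator ${\bf J}^2$ equals 0 on the first part
and 2 on the second. Integration by parts therefore leaves
\[
2{\cal F}''\,{\rm tr}R\int\chi\,dz\,dU=\tfrac32(1-3F_0)\,{\rm tr}R\int\chi\,dz\,dU .
\]
Finally, $F_0^\SM=m_t^2/(m_t^2+2m_W^2)\simeq0.70$ and $F_L^\SM=1-F_0^\SM$, so both
SM factors are different from zero. \hfill$\square$

\medskip
Ratios of the moments (\ref{dec2}) for different $\chi$ are thus free of the decay
vertex. For reaction (\ref{reac}) at leading order, nonzero moments exist in
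every open region that contains SM events. Indeed, the SM moment is a nonzero
multiple of $\int\nabla^6\chi\,d\mu$, where $\mu$ is a positive measure that does
not vanish in such a region. The hadronic decay fixes the transverse momentum of
the other top quark. The equations $p^2=m_t^2$ and $2p\cdot n=1$ then leave at
most two values of its momentum $p$. At fixed values of the other visible
variables, $\mu$ is therefore concentrated on at most two circles in the ${\bf y}$
plane. If all moments vanished in the region, almost all of these conditional
measures would solve $\nabla^6\mu=0$ there. By elliptic regularity they would be
smooth, and hence zero, which is a contradiction.

Theorem~2 shows that cuts are no obstacle of principle. The operator ${\cal L}$ is
of twelfth order, however, and we make no claim about the statistical precision
of these moments.

\medskip
It remains to give up the NWA. Consider the $t\bar t$ production diagrams of
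(\ref{reac}), by which we mean those in which each triplet of final fermions comes
from its own top quark propagator. We keep $m_b$ arbitrary and use complex masses
$M_t$ and $M_W$, as in \cite{KK}. As a function of the variables of one decay, the
amplitude is proportional to
\[
\frac{V\Psi}{q^2-M_W^2},\qquad \Psi=(\slashed p-M_t)^{-1}X .
\]
The spinor $X$ contains the production and the other decay. At fixed $p$ it does
not depend on $q^2$, $s$, $\Omega$ or $\phi$. We compare different vertices at the
same value of the width $\Gamma_t$ in $M_t$.

After the sum over the $b$-quark spin and the average over $\phi$, equation
(\ref{V}) turns $|V\Psi|^2$ into $\bar\Psi T\Psi$, where
\begin{equation}
\label{T}
T=xA\,|n\rangle[n|+B\,|n\rangle[n|\slashed p+B^*\slashed p|n\rangle[n|
+\frac Cx\,\slashed p|n\rangle[n|\slashed p+\frac{QC}{q^2x}\,|n]\langle n| .
\end{equation}
The five matrices in (\ref{T}) are linearly independent, because the row spinors
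$[n|$, $[n|\slashed p$ and $\langle n|$ are. In the SM, $T_\SM=xr\,|n\rangle[n|$.
Off shell, no Dirac equation constrains $\Psi$. We therefore say that a weight
decouples a vertex if the weighted integral of $T$ is a multiple of
$|n\rangle[n|$, which is decoupling for arbitrary $X$.

\medskip\noindent{\bf Theorem 3.} {\it The following holds for every $p^2$.

(a) Fix $q^2$ and $n$. If $\int w\,ds=\int ws\,ds=0$, as for
$w=P_2(\cos\theta^*)$, then $\int wT\,ds$ equals $|f_1^L|^2\int wT_\SM\,ds$ up to
terms quadratic in $f_1^R,f_2^L,f_2^R$. For $m_b\ne0$, the two conditions are also
necessary for decoupling at first order. The weight $w=1$ fails for every $m_b$.

(b) Fix the lepton momentum $l$, and let $w=|q^2-M_W^2|^2K_2(0,q^2)$, with the
kernel (\ref{K}) supported on any interval in the physical range of $q^2$. Then,
for every vertex,
\begin{equation}
\label{dec3}
\int\frac{w\,T\,dq^2}{|q^2-M_W^2|^2}
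=\left(p^2-m_b^2-2p\cdot l\right)\slashed l\left(|f_1^L|^2P_L+|f_1^R|^2P_R\right).
\end{equation}
In particular, the tensor form factors cancel to all orders.

(c) If a weight $w(s,q^2)$ decouples every vertex (\ref{vertex}) to all orders,
including those with $f_1^R\ne0$, then its SM integral vanishes.}

\medskip\noindent{\it Proof.} (a) By (\ref{ABC}), the terms linear in the
anomalous form factors are $-2m_bq^2x\re(f_1^{L*}h_L)$ in $xA$ and
$q^2f_1^{L*}(h_Rr-m_bf_1^R)$ in $B$. Both are linear in $s$ and integrate to zero.
The SM term $xr$ is quadratic in $s$, so it survives the weight $P_2$. Conversely,
by the independence of the matrices, decoupling at first order requires
$\int wr\,ds=0$ and $m_b\int w\,ds=0$. The first condition excludes $w=1$, since
$r>0$.

(b) At fixed $p$ and $l$, both $x$ and $r=p^2-m_b^2-x$ are constant, while
$s=x-q^2$ and $Q=xr-q^2(r+m_b^2)$. By (\ref{ABC}), every coefficient in (\ref{T})
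is then a polynomial in $q^2$ of degree at most two. The integral is the value of
this polynomial at $q^2=0$. There $A=|f_1^L|^2r$, $B=C=0$ and
$QC/(q^2x)=|f_1^R|^2xr$, which gives (\ref{dec3}).

(c) The weighted integral must annihilate $B$, $C/x$ and $QC/(q^2x)$ for all form
factors. It therefore annihilates $q^2r$, $m_bq^2$, $q^4r/x$, $m_bq^4/x$ and
$Qs/x$. But
\[
xr=\frac{Qs}{x}+q^2(2r+m_b^2)-\frac{q^4(r+m_b^2)}{x},
\]
so it annihilates $T_\SM$ as well. \hfill$\square$

\medskip
Part (a) shows that the original theorem does not extend to off shell top quarks
as a production independent statement. It also identifies the violation. Since
$\slashed p\Psi=M_t\Psi+X$, the terms with $B$ in (\ref{T}) differ from the SM
structure only by a contribution in which a resonant top quark propagator has
been cancelled. This is consistent with the approximate decoupling seen in
\cite{KK}.

Theorem~3 is compatible with cuts. Before the average over $\phi$, $|V\Psi|^2$ is a
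combination of $1$, $\cos\phi$ and $\sin\phi$. These functions are independent on
any arc. There is thus a function $h(\phi)$, supported on that arc, with
$\int h\,d\phi=2\pi$ and $\int he^{\pm i\phi}d\phi=0$, and weighting with it again
produces (\ref{T}). The weight of part (b), multiplied by $h$ and by any function
of the variables held fixed, can therefore be supported in any open region of
phase space.

Apply this to both decays, with $f_1^L=1$ and $f_1^R=0$ for $t$ and $\bar t$ as in
\cite{KK}. The weighted $t\bar t$ contribution to (\ref{reac}), differential in the
full muon momentum, then depends on the tensor form factors only through the
widths in the top quark propagators. This holds inside the cuts, off shell, to
all orders, and for CP-even and CP-odd choices alike. Unlike those of Theorems~1
and~2, these weights require the momenta of all the partons, including the
neutrino.

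\section{Summary}

Suitable event weights make the decoupling of the anomalous $Wtb$ coupling exact.
In the NWA, conditions (\ref{cond}) characterize all functions of $m_{lb}$ that
restore the SM lepton angular distributions for arbitrary complex form factors
and any production process. The weight (\ref{w0}) is a simple example, and
(\ref{opt}) has the least variance in the SM with $m_b=0$. For $m_b=0$, the
operators (\ref{L}) and (\ref{H}) give moments inside arbitrary cuts that depend on
the vertex only through a common factor. For off shell top quarks the tensor form
factors can be removed to all orders, while no weight in $s$ and $q^2$ with a
nonzero SM signal removes the right-handed vector form factor as well.

The results do not cover gluon radiation in the decay, detector effects, or the
diagrams without a resonant $t\bar t$ pair. For the smallness of the latter, the
evidence remains the numerical study \cite{KK}. The weights also increase the
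statistical errors. They are therefore most useful when a measurement of top
quark polarization or spin correlations should not rely on any bound on the $Wtb$
form factors.

\end{document}
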